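\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{pro}{Proposition}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sG}{{\sf G}}
\newcommand{\Rd}{{\cal R}_{\rm d}(\Gamma)}
\newcommand{\Rs}{{\cal R}_{\rm s}(\Gamma)}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Cut Criterion for Secrecy in Memoryless Networks with Untrusted Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a memoryless network whose relays follow the protocol but must not learn the message. Oohama and Watanabe showed that a degraded three-node relay channel allows no secrecy. We prove that a suitable form of this obstruction is the only one, for any number of nodes and any family of colluding relays. Provided that every node can reach the receiver, the secrecy capacity is positive if and only if no coalition cuts the network into two parts that are conditionally independent in a single channel use. No public channel and no feedback are assumed. Against one coalition, the secrecy capacity lies between constant multiples of $\Lambda$ and $\sqrt\Lambda$, where $\Lambda$ is a single-letter minimum cut, and both exponents are best possible. We also give the criterion when some relays must be deterministic. For every three-node relay channel we decide whether the secrecy capacity is positive, and we find the largest fraction of a message that a deterministic encoder can hide. For Gaussian networks the criterion is connectivity in an explicit graph. In reciprocal networks of bounded degree it yields, at every signal-to-noise ratio, a secrecy rate that does not depend on the size of the network.
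\end{abstract}

\section{Introduction}

The information theory of secrecy began with Shannon \cite{sh}. Wyner \cite{wy} and Csisz\'ar and K\"orner \cite{ck} extended it to noisy broadcast channels. Their theorem gives the best secret rate, and it also says when any secret can be sent: exactly when the eavesdropper's channel is not less noisy than the receiver's.

Oohama \cite{oh} introduced the relay channel with confidential messages (RCC), in which the eavesdropper is also a helper. Oohama and Watanabe \cite{ow} bounded its rate-equivocation regions for deterministic and stochastic encoders. They determined these regions for reversely degraded and semi deterministic channels, and proved that a degraded channel allows no secrecy. He and Yener \cite{hy1} showed by compress-and-forward that an untrusted relay can increase the secrecy capacity. They also found a lattice scheme for a Gaussian chain of untrusted relays \cite{hy2}. Its rate does not depend on the number of hops, and is positive when the signal-to-noise ratio is large enough.

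A formula for the general region of the RCC would include the capacity of the relay channel \cite{cg}. A formula for the latter was proposed recently \cite{po}, but see the counterexample in \cite{shiu}. There is a question that comes before the value of the capacity: \emph{through which networks of untrusted relays can a secret be sent at all?}

Answers have been given in two settings. For noiseless links the answer is a connectivity condition. It was found by Dolev, Dwork, Waarts and Yung \cite{ddwy} for undirected graphs, by Jain \cite{jain} for directed graphs, and by Franklin and Yung \cite{fy} for partial broadcast. For noisy systems with a free public channel, Csisz\'ar and Narayan determined the private-key capacities of sources \cite{cn1} and of channels with one input \cite{cn2}, continuing the work in \cite{ma,ac}. For channels with several inputs, bounds were given in \cite{cn3,gk}.

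In this paper we answer the question for an arbitrary memoryless network in which every node can reach the receiver. Any node may transmit and receive, the noises may be correlated, and no public channel is given. We show that secrecy is possible if and only if the transition matrix does not factor across a cut formed by a coalition (Theorem~\ref{th:crit}). This follows from two-sided bounds on the secrecy capacity (Theorem~\ref{th:main}). We then treat deterministic relays, the RCC, and Gaussian networks.

Several known ideas enter the proofs. The lower bound uses communication for omniscience \cite{cn1}, submodular arguments of the kind used by Chan and Zheng \cite{cz}, and Maurer's conversion of correlated data into a wire-tap channel \cite{ma}. Several coalitions are handled by the secret sharing method of \cite{isn}. The upper bound starts from dependence balance \cite{hw,gk}. For three nodes, positivity can also be extracted from the inner bound of \cite{hy1} by time sharing. To our knowledge, the criterion for general networks, the square-root law, and the results on deterministic nodes and on rates independent of network size are new.

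The results have two limits. First, they do not determine the value of the secrecy capacity in general. Second, beyond three nodes they do not cover an eavesdropper that cannot reach the receiver. That case contains key agreement against a passive eavesdropper \cite{ma,ac}, where even positive intrinsic information does not guarantee a key \cite{pgr}.

\section{Relay Networks with Confidential Messages}

Logarithms are natural. Let $V$ be a finite set of nodes containing a sender $a$ and a receiver $b$. The other nodes are relays. Node $v$ has finite input and output alphabets $\cX_v$ and $\cY_v$, either of which may be a single point. The network is a memoryless channel $\Gamma(y_V|x_V)$.

In a code of length $n$, the message $K$ is uniform on a set ${\cal K}_n$. Each node has private coins $\omega_v$ of finite range. The coins and the message are independent. The \emph{view} of a node is defined by
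\[
O_a^0=(K,\omega_a),\qquad O_v^0=\omega_v\quad(v\ne a),
\]
and $O_v^i=(O_v^{i-1},Y_{v,i})$. The input $X_{v,i}$ is a function of $O_v^{i-1}$. The receiver estimates $K$ from $O_b^n$.

A \emph{coalition} is a set $T$ of relays. Its members follow the code and pool their views into $O_T^n$. Let $\cT$ be a nonempty family of coalitions. A rate $R$ is achievable if there are codes with $\liminf n^{-1}\log|{\cal K}_n|\ge R$, vanishing error probability, and
\begin{equation}
\|P_{KO_T^n}-P_K\times P_{O_T^n}\|\to0\quad\text{for all }T\in\cT,
\label{eq:sec}
\end{equation}
where the norm is total variation. The supremum of achievable rates is the secrecy capacity $C(\cT)$. We write $C(T)$ for $C(\{T\})$. Condition (\ref{eq:sec}) implies $I(K;O_T^n)=o(n)$, and our converses use only this weaker condition.

Set $A_0=\{b\}$. Let $A_{j+1}$ consist of $A_j$ and all nodes $v$ such that the marginal $\Gamma(y_{A_j}|x_V)$ depends on $x_v$ for some values of the other inputs. A node is \emph{audible} if it belongs to some $A_j$. Inaudible nodes have no influence on the joint law of the outputs of the audible ones. Hence $C(\cT)=0$ if the sender is inaudible, and an inaudible relay that belongs to no coalition can be deleted.

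Let $\kappa_v$ be the ordinary capacity from $v$ to $b$, with all other nodes helping. Set
\[
\kappa=\min_{v\ne b}\kappa_v,\quad N=\prod_v|\cX_v|,\quad L=\sum_v\log(|\cX_v||\cY_v|).
\]
Lemma~\ref{lm:pub} below shows that $\kappa>0$ when all nodes are audible.

Now consider one channel use with independent uniform inputs, and put $B_v=(X_v,Y_v)$. A \emph{$T$-cut} is a partition $(\Omega,\Omega')$ of $V\setminus T$ with $a\in\Omega$ and $b\in\Omega'$. Define
\begin{equation}
\Lambda(T)=\min_{T\text{-cuts}}I(B_\Omega;B_{\Omega'}|B_T).
\end{equation}
We say that $T$ \emph{separates} the network if $\Lambda(T)=0$. Equivalently, for some $T$-cut there are nonnegative functions $f,g$ with
\begin{equation}
\Gamma(y_V|x_V)=f(x_\Omega,y_\Omega,x_T,y_T)\,g(x_{\Omega'},y_{\Omega'},x_T,y_T).
\label{eq:fac}
\end{equation}
In the RCC, the relay separates the network exactly when the channel is degraded.

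\section{Main Results}

The proofs of the results in this section and the next are in Sections VI and VII.

\subsection{Stochastic Relay Encoders}

\begin{Th}\label{th:main}
Suppose that all nodes are audible. For every coalition $T$, with $\Lambda=\Lambda(T)$,
\begin{equation}
\frac{\kappa}{\kappa+2L}\,\Lambda\ \le\ C(T)\ \le\ N\Lambda+\sqrt{8N\Lambda}.
\label{eq:main}
\end{equation}
\end{Th}

\begin{Th}\label{th:crit}
Suppose that all nodes are audible. Then $C(\cT)>0$ if and only if no $T\in\cT$ separates the network. If $T$ separates it, then $K\to O_T^n\to O_b^n$ is a Markov chain for every code of every length.
\end{Th}

Thus either a positive secret rate is achievable, or some coalition can always guess the message as well as the receiver can. One channel use decides which case holds. The criterion does not depend on the direction in which signals cross a cut, and the sender need not hear anything. For a network of independent point-to-point links of positive capacity, it says that no coalition disconnects $a$ from $b$ in the underlying undirected graph, in agreement with \cite{jain}.

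A graph also describes every network without zero transition probabilities. Define the \emph{dependence graph} by joining $u$ and $v$ when
\[
I(B_u;B_v|B_{V\setminus\{u,v\}})>0.
\]
For a strictly positive law, the pairwise and global Markov properties are equivalent \cite{la}. So (\ref{eq:fac}) holds exactly when no edge joins $\Omega$ to $\Omega'$. Menger's theorem gives the following.

\begin{co}
Suppose that $\Gamma$ is strictly positive and all nodes are audible. A positive rate can be kept secret from every set of at most $t$ relays if and only if, in the dependence graph, $a$ and $b$ are adjacent or are joined by $t+1$ internally disjoint paths.
\end{co}

Neither exponent of $\Lambda$ in (\ref{eq:main}) can be improved.

\begin{pro}\label{pr:sharp}
There are two families of three-node networks with fixed alphabets, $\kappa\ge\log2$, and $0<\Lambda(T)\to0$, where $T$ consists of the relay. In the first, $C(T)\le\Lambda(T)$. In the second, $C(T)\ge\sqrt{\Lambda(T)}/100$.
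\end{pro}

The proof is in Appendix C.

\subsection{Deterministic Relay Encoders}

Suppose now that only the nodes of a set $G$ have coins, where $a\in G$. Denote the secrecy capacity by $C_G(\cT)$. A node without coins may still draw randomness from its observations.

For a coalition $T$, start with $E=G\setminus T$. Under independent uniform inputs, add to $E$ any node $v\notin E\cup T$ such that
\begin{equation}
H(Y_v|X_{V\setminus E},Y_T)>0,
\label{eq:join}
\end{equation}
and repeat as long as possible. Condition (\ref{eq:join}) is preserved when $E$ grows, so the final set $E$ does not depend on the order. Put $\bar T=V\setminus E$.

\begin{Th}\label{th:det}
Suppose that all nodes are audible. Then $C_G(\cT)>0$ if and only if, for every $T\in\cT$, we have $b\notin\bar T$ and $\Lambda(\bar T)>0$.
\end{Th}

For noiseless links and $G=\{a\}$, this asks for a \emph{directed} path from $a$ to $b$ avoiding $T$. With coins at all nodes an undirected path suffices. So randomization at the relays can turn zero secrecy capacity into a positive one.

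\section{Secrecy Capacities of the RCC}

We use the model of \cite{ow}. The channel is $\Gamma(y,z|x,s)$. The sender transmits $X$, the receiver observes $Y$, and the relay observes $Z$ and transmits $S_i=g_i(Z^{i-1})$. A common message $M$ of rate $R_0$ is decoded by the receiver and the relay. A private message $K$ of rate $R_1$ is decoded by the receiver, and its equivocation rate $n^{-1}H(K|Z^n)$ must be asymptotically at least $R_{\rm e}$.

The achievable triples $(R_0,R_1,R_{\rm e})$ form the region $\Rs$ when the sender's encoder is stochastic, and $\Rd$ when it is deterministic. Let $C_{\rm ss}$ be the supremum of $R_1$ with $(0,R_1,R_1)\in\Rs$. Let $C_{\rm se}$ be the supremum of $R_{\rm e}$ over $\Rs$.

The relay is audible exactly when $\Gamma(y|x,s)$ depends on $s$. In this case
\[
\kappa_{\rm r}=\max_{x}\max_{p(s)}I(S;Y|X=x)
\]
is positive. A subscript $s$ on an information quantity means that the relay input is fixed to $s$.

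\begin{Th}\label{th:rcc}
If the relay is audible, set $I^*=\max_{s,p(x)}I_s(X;Y|Z)$. Then
\begin{equation}
\frac{\kappa_{\rm r}}{\kappa_{\rm r}+\log|\cZ|}\,I^*\le C_{\rm ss}\le C_{\rm se}\le I^*.
\label{eq:rcc1}
\end{equation}
In particular, $C_{\rm ss}>0$ if and only if $\Gamma$ is not degraded. If the relay is inaudible, then
\begin{equation}
C_{\rm ss}=C_{\rm se}=\max_{s,\,p(u,x)}\,[I_s(U;Y)-I_s(U;Z)].
\label{eq:rcc2}
\end{equation}
\end{Th}

So the degraded channels, for which \cite{ow} proved that secrecy is impossible, are the only such channels once the relay has any influence on $Y$.

One aim of \cite{ow} was to measure what is lost by encoding deterministically. If $C_{\rm ss}>0$, a stochastic encoder hides the whole of a message of small enough rate. The next theorem gives the corresponding fraction for deterministic encoders, for every RCC. Put $\hat Y=(Y,Z)$ if the relay is audible and $\hat Y=Y$ otherwise. Define
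\[
\eta=\sup\left[1-\frac{I_s(X;Z)}{I_s(X;\hat Y)}\right]^+,
\]
where the supremum is over $s$ and $p(x)$ with $I_s(X;\hat Y)>0$. Empty suprema are taken to be zero.

\begin{Th}\label{th:frac}
For every RCC,
\[
\sup\{R_{\rm e}/R_1:(R_0,R_1,R_{\rm e})\in\Rd,\ R_1>0\}=\eta.
\]
The region $\Rd$ contains a point with $R_{\rm e}=R_1>0$ if and only if, for some $s$, two inputs $x,x'$ give the same law of $Z$ and different laws of $\hat Y$.
\end{Th}

\section{Gaussian Networks with Confidential Messages}

Let each node have finitely many real inputs and outputs, possibly none, and a positive average power constraint. The network is
\[
y=Hx+\xi,\qquad \xi\sim{\cal N}(0,\Sigma),
\]
where $\Sigma$ is positive definite. Node $v$ is audible if a directed path of nonzero gains leads from $v$ to $b$. Define a graph $\sG$ on $V$ by joining $u\ne v$ when the quadratic form
\begin{equation}
(y-Hx)^{\sf T}\Sigma^{-1}(y-Hx)
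\label{eq:quad}
\end{equation}
has a nonzero term that multiplies a variable of $u$ by a variable of $v$.

\begin{Th}\label{th:gauss}
Suppose that all nodes are audible. For any positive powers, $C(\cT)>0$ if and only if no $T\in\cT$ disconnects $a$ from $b$ in $\sG$.
\end{Th}

The Gaussian RCC of \cite{ow} is $Y=X+S+\xi_1$, $Z=X+\xi_2$, with noise variances $N_1,N_2$ and correlation coefficient $\rho$. The coefficient of $xy$ in (\ref{eq:quad}) is a nonzero multiple of $N_2-\rho\sqrt{N_1N_2}$. Hence the secrecy capacity is positive if and only if $\rho\ne\sqrt{N_2/N_1}$.

The lower bound in Theorem~\ref{th:main} deteriorates as the network grows. This loss can be avoided when links are local and reciprocal. Take a connected undirected graph on $V$ of maximum degree at most $\Delta$. Let every node be full duplex, with one input of power $P$, one output, and independent noise of unit variance. Let the gains in both directions between neighbors lie in $[\alpha,\beta]$, where $\alpha>0$, and let all other gains be zero. Then $\sG$ joins the nodes at distance one or two. Let $\cT_t$ be the family of all sets of at most $t$ relays.

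\begin{Th}\label{th:size}
There is a constant $c=c(\Delta,\alpha,\beta,P)>0$ with the following property. In every such network and for every $t$, if some $T\in\cT_t$ disconnects $a$ from $b$ in $\sG$, then $C(\cT_t)=0$. Otherwise $C(\cT_t)\ge c$.
\end{Th}

For a chain and $t=1$, the second case always holds. This gives a counterpart of the result of \cite{hy2} at every signal-to-noise ratio. Both theorems are proved in Section VIII.

\section{Derivations of the Lower Bounds}

We use the wire-tap coding theorem in the following form \cite{ck,ha}. Consider a memoryless channel from a finite input $U$ to a legitimate output $Y'$ and an eavesdropper's output $Z'$. For any law of $U$, every rate below $I(U;Y')-I(U;Z')$ is achievable with secrecy in the sense of (\ref{eq:sec}). The alphabet of $Z'$ need not be finite.

\subsection{Two Lemmas}

\begin{lm}\label{lm:pub}
If all nodes are audible, then $\kappa>0$. Any node can deliver a string to $b$ at any rate below $\kappa$, with vanishing maximal error probability, by a code that uses no coins.
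\end{lm}

The proof is in Appendix A. We call running this code \emph{publishing} the string. During publication the nodes use only the string and the outputs received during that publication. So whatever a coalition observes in the process is a noisy function of the string.

Fix $T$. Put $W=V\setminus(T\cup\{a,b\})$ and $h(J)=H(B_J|B_T)$. We abbreviate $J\cup\{a\}$ to $Ja$, and $\sum_{v\in J}r_v$ to $r(J)$.

\begin{lm}\label{lm:rates}
There are nonnegative numbers $r_v$, $v\in Wa$, such that for all $J\subseteq W$,
\begin{align}
r(Ja)&\ge H(B_{Ja}|B_{W\setminus J},B_b,B_T),\label{eq:r1}\\
r(J)&\ge H(B_J|B_{W\setminus J},B_a,B_T),\label{eq:r2}\\
r(Wa)&=h(Wa)-\Lambda(T).\label{eq:r3}
\end{align}
\end{lm}

The proof is in Appendix B.

\subsection{Proof of the Lower Bound in Theorem~\ref{th:main}}

Fix $0<\eps<\kappa$ and a large $m$. We build one use of a wire-tap channel from $O(m)$ uses of the network.

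\emph{Observation and binning.} For $m$ uses, all nodes send independent uniform inputs. Each $v\in Wa$ maps $B_v^m$ to a bin index $F_v$ of rate $r_v+\eps$. Put
\[
A=B_a^m,\qquad \Pi=\big((F_v)_{v\in Wa},\,B_T^m\big).
\]
By (\ref{eq:r1}) and (\ref{eq:r2}), these rates satisfy the Slepian--Wolf conditions \cite{ckb} for two decoders. The first recovers $B_{Wa}^m$ from $(\Pi,B_b^m)$. The second recovers $B_W^m$ from $(\Pi,A)$; it is used only in the analysis. Random binning yields maps for which both decoders have vanishing error. By Fano's inequality,
\begin{equation}
H(A|\Pi,B_b^m)=o(m),
\label{eq:l1}
\end{equation}
and by (\ref{eq:r3}),
\begin{align}
H(A|\Pi)&=H(B_{Wa}^m|\Pi)-o(m)\nonumber\\
&\ge m\,[h(Wa)-r(Wa)-|V|\eps]-o(m)\nonumber\\
&=m\,[\Lambda(T)-|V|\eps]-o(m).
\label{eq:l2}
\end{align}

\emph{The wire-tap input.} Identify the alphabet of $A$ with a finite abelian group. Let the sender's input symbol $U$ be uniform on this group and independent of everything else. Put $\Pi'=(\Pi,U+A)$. Then
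\begin{multline}
I(U;\Pi',B_b^m)-I(U;\Pi')\\
=H(A|\Pi)-H(A|\Pi,B_b^m).
\label{eq:l3}
\end{multline}
The sequence $X_T^m$ is part of $\Pi'$ and is independent of $U$. So the left side of (\ref{eq:l3}) is an average over the values of $X_T^m$. Fix a value at which it is at least its average, and make this value part of the code.

\emph{Publication.} The nodes now publish, one after another, the indices $F_v$, the outputs $Y_v^m$ for $v\in T$, and $U+A$. By (\ref{eq:r3}), these strings have total length at most $m(2L+|V|\eps)+O(1)$ nats. By Lemma~\ref{lm:pub}, publication takes at most
\[
m\,\frac{2L+|V|\eps}{\kappa-\eps}+O(1)
\]
channel uses, and the receiver learns $\Pi'$ with probability tending to one.

Let $Y'$ and $Z'$ be the views of the receiver and of $T$ during the whole procedure. Fano's inequality gives $I(U;Y')\ge I(U;\Pi',B_b^m)-o(m)$. Also $U\to\Pi'\to Z'$ is a Markov chain. By (\ref{eq:l1})--(\ref{eq:l3}),
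\[
I(U;Y')-I(U;Z')\ge m\,[\Lambda(T)-|V|\eps]-o(m).
\]
Independent repetitions of the procedure form a memoryless wire-tap channel. Apply the wire-tap coding theorem, divide by the length of the procedure, and let $m\to\infty$ and then $\eps\to0$. This gives the lower bound in (\ref{eq:main}).
\eop

In this scheme the members of $T$ use no coins. The other nodes, apart from the sender, use coins only to draw their uniform inputs.

\subsection{Direct Part of Theorem~\ref{th:crit}}

Let $\cT=\{T_1,\dots,T_k\}$, and suppose that each $C(T_j)$ is positive. Take the message set to be a group. The sender writes $K=K_1+\dots+K_k$ with independent uniform shares. It sends $K_j$ in a separate time slot, using a code that is secret from $T_j$.

Up to a vanishing error in total variation, the view of $T_j$ in slot $j$ is independent of all the shares. Its view in the other slots is a noisy function of $(K_i)_{i\ne j}$, which is independent of $K$. Hence (\ref{eq:sec}) holds, and
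\[
C(\cT)\ge\Big(\sum_j\frac1{C(T_j)}\Big)^{-1}>0.
\]
Together with Theorem~\ref{th:main}, this proves the direct part.
\eop

\subsection{Direct Part of Theorem~\ref{th:det}}

By the preceding argument it suffices to treat one coalition $T$. We run the scheme of Section VI-B against $\bar T\supseteq T$. For length $n$, it requires each node of $E\setminus G$ to hold at most $n$ uniform input symbols. We generate these first, treating the nodes in the order in which they joined $E$.

Suppose that $v$ joined when the current set was $E_v$. By (\ref{eq:join}), there is a value of $X_{V\setminus E_v}$ for which $H(Y_v|Y_T)>0$ when $X_{E_v}$ is uniform. For $n_v$ uses, the nodes outside $E_v$ send this value and the nodes of $E_v$ send fresh uniform symbols. By privacy amplification \cite{ckb}, node $v$ can compute from its outputs a string of length proportional to $n_v$ that is uniform and independent of $Y_T^{n_v}$, up to vanishing total variation. All other data from this stage are discarded.

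A stage consumes $O(n_v)$ symbols from earlier nodes. Choosing the $n_v$ in reverse order meets all demands with $\sum_vn_v=O(n)$. By induction over the stages, the symbols not yet used are jointly uniform and independent of the view of $T$, up to vanishing total variation. So the scheme of Section VI-B remains reliable and secret, and its rate is reduced only by a constant factor.
\eop

\subsection{Direct Parts of Theorems~\ref{th:rcc} and \ref{th:frac}}

Suppose first that the relay is audible. Fix $s$ and $p(x)$. Use the channel $m$ times with relay input $s$. Then let the relay send $Z^m$ to the receiver while the sender holds the input that attains $\kappa_{\rm r}$. This takes $m\log|\cZ|/\kappa_{\rm r}+o(m)$ further uses, and tells the relay nothing more about $X^m$.

For i.i.d. $X^m$, the receiver's information exceeds the relay's by at least $mI_s(X;Y|Z)-o(m)$. The wire-tap coding theorem gives the lower bound in (\ref{eq:rcc1}). If the relay is inaudible, it sends a constant $s$, and the same theorem achieves the right side of (\ref{eq:rcc2}).

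For a deterministic encoder, use a code of composition tending to $p$ and rate $I_s(X;\hat Y)-\eps$, with vanishing maximal error for the channel $X\to\hat Y$. If the relay is audible, it forwards $Z^m$ as above. By concavity of mutual information, the leakage is at most $mI_s(X;Z)+o(m)$. So $R_{\rm e}/R_1$ can approach $1-I_s(X;Z)/I_s(X;\hat Y)$. If $x,x'$ are as in Theorem~\ref{th:frac}, a law $p$ supported on both gives a positive rate with no leakage.
\eop

\section{Derivations of the Upper Bounds}

\subsection{Proof of the Upper Bound in Theorem~\ref{th:main}}

Fix a $T$-cut attaining $\Lambda=\Lambda(T)$. Use the subscripts $1,2,0$ for $\Omega,\Omega',T$. In a code, the inputs on the two sides can be correlated. The next lemma bounds the growth of their dependence in terms of $\Lambda$, although $\Lambda$ is computed with independent inputs.

\begin{lm}\label{lm:step}
Fix $x_0$. Let $V_1,V_2$ be finite random variables with any joint law, and let $X_j$ be a function of $V_j$. Let $(Y_1,Y_2,Y_0)$ be the output of $\Gamma$ for the input $(X_1,X_2,x_0)$. Then
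\[
I(V_1Y_1;V_2Y_2|Y_0)-I(V_1;V_2)\le N\Lambda+\sqrt{8N\Lambda}.
\]
\end{lm}

\emph{Proof:} We omit $x_0$ from the notation and write $x=(x_1,x_2)$, $y=(y_1,y_2,y_0)$. Let $P$ be the law of $(x,y)$ under independent uniform inputs, and put $N'=|\cX_1||\cX_2|$. Let
\[
\lambda=I_P(X_1Y_1;X_2Y_2|Y_0).
\]
The average of $\lambda$ over $x_0$ is $\Lambda$, so $N'\lambda\le N\Lambda$. Define
\[
f=N'P(x_1,y_1,y_0),\qquad g=P(x_2,y_2|y_0),
\]
with $g=0$ when $P(y_0)=0$. Then $fg>0$ wherever $\Gamma>0$. Set
\[
\mu(x)=\sum_yfg,\qquad D(x)=\sum_y\Gamma(y|x)\log\frac{\Gamma(y|x)}{fg}.
\]
We have $\sum_x\mu(x)=N'$ and $\sum_xD(x)=N'\lambda$. The log-sum inequality gives $D(x)\ge-\log\mu(x)$. So the numbers $D(x)+\mu(x)-1$ are nonnegative and sum to $N'\lambda$. Hence, for every $x$,
\[
\mu(x)-1-\log\mu(x)\le D(x)+\mu(x)-1\le N\Lambda.
\]
The left side is at least $(1-\mu)^2/2$ for $\mu\le1$, and at least $(\log\mu)^2/2$ for $\mu\ge1$. Therefore
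\begin{equation}
D(x)\le N\Lambda+\sqrt{2N\Lambda},\qquad\log\mu(x)\le\sqrt{2N\Lambda}.
\label{eq:u1}
\end{equation}

Now let $p$ be the actual law of the variables in the lemma. Define conditional distributions
\[
q_1(v_1,y_1|y_0)=\frac{p(v_1)f}{\Phi_1(y_0)},\quad
q_2(v_2,y_2|y_0)=\frac{p(v_2)g}{\Phi_2(y_0)},
\]
where $\Phi_1,\Phi_2$ are the normalizing sums. They are positive whenever $p(y_0)>0$. Mutual information is at most the divergence from any product law, so
\begin{align*}
&I(V_1Y_1;V_2Y_2|Y_0)
\le{\bf E}\log\frac{p(V_1,V_2)\,\Gamma(Y|X)}{p(Y_0)\,q_1q_2}\\
&\quad=I(V_1;V_2)+{\bf E}D(X)+{\bf E}\log\frac{\Phi_1(Y_0)\Phi_2(Y_0)}{p(Y_0)}.
\end{align*}
By Jensen's inequality, the last term is at most
\[
\log\sum_{y_0}\Phi_1(y_0)\Phi_2(y_0)=\log\sum_xp(x_1)p(x_2)\mu(x).
\]
The lemma now follows from (\ref{eq:u1}).
\eop

For a given code, put $I_i=I(O_1^i;O_2^i|O_0^i)$. Then $I_0=0$. Conditioning on a value of $O_0^{i-1}$ fixes $X_{0,i}$, and Lemma~\ref{lm:step} applies with $V_j=O_j^{i-1}$. Averaging and summing over $i$, we obtain
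\begin{equation}
I_n\le n\,(N\Lambda+\sqrt{8N\Lambda}).
\label{eq:u2}
\end{equation}
Since $K$ is part of $O_1^n$ and is decoded from $O_2^n$,
\[
\log|{\cal K}_n|\le I(K;O_0^n)+I_n+H(K|O_2^n)=I_n+o(n).
\]
This proves the upper bound in (\ref{eq:main}). If $\Lambda=0$, then (\ref{eq:u2}) gives $I_n=0$, which proves the remaining assertions of Theorem~\ref{th:crit}.
\eop

\subsection{Converse Part of Theorem~\ref{th:det}}

A node $v\in\bar T\setminus T$ has no coins, and (\ref{eq:join}) fails for it. So its output is always a function of $(X_{\bar T},Y_T)$ at the same time, and its input is a function of its past outputs. By induction on time, $O_{\bar T}^n$ is a function of $O_T^n$.

If $b\in\bar T$, the coalition can run the receiver's decoder. Otherwise every code secret from $T$ is secret from $\bar T$, and Theorem~\ref{th:main} shows that a positive rate requires $\Lambda(\bar T)>0$.
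\eop

\subsection{Converse Parts of Theorems~\ref{th:rcc} and \ref{th:frac}}

Put $Q_i=(M,Z^{i-1})$ if the relay is audible, and $Q_i=(M,Z^{i-1},Y_{i+1}^n)$ otherwise. In both cases $S_i$ is a function of $Q_i$. Moreover, given $(K,X^n,Q_i)$, the pair $(Y_i,Z_i)$ has law $\Gamma(\cdot,\cdot|X_i,S_i)$. In the inaudible case this holds because, given $X^n$, the sequence $Y_{i+1}^n$ has law $\prod_{j>i}\Gamma(y_j|x_j)$ whatever happened up to time $i$.

Since the relay decodes $M$,
\begin{equation}
nR_{\rm e}\le H(K|Z^n,M)+o(n).
\label{eq:c0}
\end{equation}
Given $(X^n,Z^n)$, the $Y_i$ are independent with laws determined by $(X_i,S_i,Z_i)$. In the audible case, Fano's inequality therefore gives
\begin{align}
nR_{\rm e}&\le I(X^n;Y^n|Z^n,M)+o(n)\nonumber\\
&\le\sum_iI(X_i;Y_i|Z_i,Q_i)+o(n).
\label{eq:c1}
\end{align}
In the inaudible case, Fano's inequality and the Csisz\'ar sum identity \cite{ck} give
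\begin{align}
nR_{\rm e}&\le I(K;Y^n|M)-I(K;Z^n|M)+o(n)\nonumber\\
&=\sum_i[I(K;Y_i|Q_i)-I(K;Z_i|Q_i)]+o(n).
\label{eq:c2}
\end{align}
Conditioning on each value of $Q_i$ yields the upper bounds in (\ref{eq:rcc1}) and (\ref{eq:rcc2}). This proves Theorem~\ref{th:rcc}.

Now let the encoder be deterministic. Then $K$ can be replaced by $X_i$ in the sum in (\ref{eq:c2}). So in both cases
\begin{equation}
nR_{\rm e}\le\sum_i[I(X_i;\hat Y_i|Q_i)-I(X_i;Z_i|Q_i)]+o(n).
\label{eq:c3}
\end{equation}
On the other hand, by (\ref{eq:c0}),
\begin{align}
\sum_iI(X_i;Z_i|Q_i)
&\le\sum_i[H(Z_i|M,Z^{i-1})-H(Z_i|X_i,S_i)]\nonumber\\
&=I(K;Z^n|M)\nonumber\\
&\le n(R_1-R_{\rm e})+o(n).
\label{eq:c4}
\end{align}
By the definition of $\eta$, every $s$ and $p(x)$ satisfy
\[
(1-\eta)\,[I_s(X;\hat Y)-I_s(X;Z)]\le\eta\,I_s(X;Z).
\]
With (\ref{eq:c3}) and (\ref{eq:c4}), this gives $(1-\eta)R_{\rm e}\le\eta(R_1-R_{\rm e})$. That is, $R_{\rm e}\le\eta R_1$.

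Finally, suppose that there is no pair $x,x'$ as in Theorem~\ref{th:frac}. Then $I_s(X;Z)=0$ implies $I_s(X;\hat Y)=0$. By compactness, for every $\eps>0$ there is $c$ such that $I_s(X;\hat Y)\le\eps+c\,I_s(X;Z)$ for all $s$ and $p(x)$. Hence $R_{\rm e}\le\eps+c(R_1-R_{\rm e})$. So $R_{\rm e}=R_1$ forces $R_1=0$.
\eop

\section{Derivations for Gaussian Networks}

\emph{Proof of Theorem~\ref{th:gauss}:} If $T$ disconnects $a$ from $b$, some $T$-cut is crossed by no edge of $\sG$. The transition density then factors as in (\ref{eq:fac}). For any code, the joint density of the views is consequently a function of $(O_\Omega^n,O_T^n)$ times a function of $(O_{\Omega'}^n,O_T^n)$. So $K\to O_T^n\to O_b^n$ is a Markov chain, and $C(T)=0$.

For the direct part it suffices, by Section VI-C, to treat one coalition $T$. Restrict every real input to two values $\pm\gamma$, where $\gamma>0$ meets the power constraints, and take uniform inputs. The joint density is positive and continuous in the outputs. Every $T$-cut is crossed by an edge, so the logarithm of this density is not a sum of two terms as in (\ref{eq:fac}). Hence $B_\Omega$ and $B_{\Omega'}$ are conditionally dependent given $B_T$, for every $T$-cut.

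We now quantize all outputs, always keeping their signs, and write $\hat B_v$ for the result. Keeping the signs ensures that all nodes remain audible. First choose finite quantizers outside $T$ so fine that
\[
\Lambda_0=\min_{T\text{-cuts}}I(\hat B_\Omega;\hat B_{\Omega'}|B_T)>0.
\]
Then refine the quantizers of $T$. For every $J\subseteq V\setminus T$, martingale convergence gives $H(\hat B_J|\hat B_T)\to H(\hat B_J|B_T)$. So the minimum cut $\hat\Lambda$ of the quantized network tends to $\Lambda_0$, while
\[
\theta=I(\hat B_{V\setminus T};B_T|\hat B_T)
\]
tends to zero. Choose the quantizers so that $\hat\Lambda>\theta$.

Run the scheme of Section VI-B on the quantized network. The coalition also knows its unquantized data $B_T^m$. Since $A$ and the bin indices are functions of $\hat B_{V\setminus T}^m$,
\[
H(A|\Pi,B_T^m)\ge H(A|\Pi)-m\theta.
\]
Its unquantized outputs during publication are still a noisy function of the published strings. The argument of Section VI-B, with $(\Pi',B_T^m)$ as the coalition's data, now gives
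\begin{equation}
I(U;Y')-I(U;Z')\ge m(\hat\Lambda-\theta-|V|\eps)-o(m).
\label{eq:g1}
\end{equation}
This is positive for small $\eps$ and large $m$.
\eop

\emph{Proof of Theorem~\ref{th:size}:} The first assertion follows from Theorem~\ref{th:gauss}. For the second, we turn every edge of $\sG$ into a secret link.

For an edge $e=\{u,v\}$ of $\sG$, let $V_e$ consist of $u$, $v$ and their neighbors. Put $T_e=V_e\setminus\{u,v\}$. The network induced on $V_e$ is connected and has at most $2\Delta+2$ nodes. In its own graph, $u$ and $v$ are still adjacent. By Theorem~\ref{th:gauss}, $u$ can send to $v$ at a positive rate, secretly from $T_e$, while the nodes outside $V_e$ are silent. Those nodes hear only members of $T_e$, so they learn nothing beyond the view of $T_e$.

This rate has a uniform lower bound. The procedure behind (\ref{eq:g1}) uses the network finitely many times with finitely many input values. So the laws of $Y'$ and $Z'$ given $U$ are continuous in the gains, in total variation. Since $U$ has a finite alphabet, the left side of (\ref{eq:g1}) is continuous as well. There are finitely many possible graphs on $V_e$, and the gains range over a compact set. Hence all these links have rate at least some $c_0(\Delta,\alpha,\beta,P)>0$.

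Two links $e,e'$ can run simultaneously if $V_e$ and $V_{e'}$ are disjoint and no two of their nodes are neighbors. A greedy coloring schedules all links in $\chi$ time slots, where $\chi$ depends only on $\Delta$.

If $a$ and $b$ are adjacent in $\sG$, we use that link. Otherwise Menger's theorem gives $t+1$ internally disjoint paths from $a$ to $b$ in $\sG$. Split the message into $t+1$ additive shares, and send one share along each path, hop by hop.

Any $T\in\cT_t$ avoids one of the paths. On each link $e$ of that path, the view of $T_e$ is asymptotically independent of the share. Up to the vanishing probability of a decoding error, these views are conditionally independent given the share. So they are jointly asymptotically independent of it. The view of $T$ is a noisy function of these views and of the other shares, and (\ref{eq:sec}) follows. Pipelining many messages makes the delay along the paths negligible. Thus $c=c_0/\chi$ has the required property.
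\eop

\section{Conclusion}

When every node can reach the receiver, the only obstruction to secrecy in a memoryless network is a factorization of the channel across a coalition. The distance from such a factorization, measured by $\Lambda$, bounds the secrecy capacity from both sides. For the RCC, these results settle when secrecy is possible and what fraction of a message deterministic encoding can protect. We leave open whether some single-letter quantity determines $C(T)$ up to a factor that depends only on $\kappa$ and the alphabet sizes. Proposition~\ref{pr:sharp} shows that $\Lambda$ does not.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lm:pub}}

In a code without a secrecy requirement, all coins can be fixed at values that do not increase the average error. Discarding the worse half of the messages then makes the maximal error small. It remains to show that $\kappa_v>0$ for $v\in A_j\setminus\{b\}$. We use induction on $j$.

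Let $v\in A_{j+1}\setminus A_j$. For suitable constant values of the other inputs, the channel from $x_v$ to $y_{A_j}$ has positive capacity. Node $v$ sends a codeword of length $n$ for this channel. Each node of $A_j\setminus\{b\}$ then delivers its $n$ outputs to $b$. By the induction hypothesis this takes $O(n)$ uses and has vanishing error. The receiver now decodes the codeword.
\eop

\subsection*{B. Proof of Lemma~\ref{lm:rates}}

For $J\subseteq W$, put
\begin{align*}
\phi(J)&=h(Ja)-\Lambda(T),\\
\psi(J)&=H(B_{Ja}|B_{W\setminus J},B_b,B_T).
\end{align*}
The function $\phi$ is submodular and $\psi$ is supermodular. Moreover,
\[
\phi(J)-\psi(J)=I(B_{Ja};B_{W\setminus J},B_b|B_T)-\Lambda(T)\ge0.
\]
Frank's separation theorem \cite{fr} states that a modular function lies between any submodular function and any supermodular function below it. So there are real numbers $r_a$ and $r_v$, $v\in W$, with
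\[
\psi(J)\le r_a+r(J)\le\phi(J)\quad\text{for all }J\subseteq W.
\]
Increase the numbers $r_v$, $v\in W$, one at a time, as far as the upper inequalities allow. The lower inequalities, which are (\ref{eq:r1}), are preserved.

Each $v\in W$ now lies in a set for which the upper inequality is tight. By submodularity, a union of tight sets is tight, so $W$ is tight. If $W$ is empty, this holds because $\phi(\emptyset)=\psi(\emptyset)$. This proves (\ref{eq:r3}). It follows that
\[
r(J)=r(Wa)-r((W\setminus J)a)\ge\phi(W)-\phi(W\setminus J),
\]
which is (\ref{eq:r2}). Nonnegativity follows from (\ref{eq:r2}) for singletons and from (\ref{eq:r1}) for $J=\emptyset$.
\eop

\subsection*{C. Proof of Proposition~\ref{pr:sharp}}

Both families contain a noiseless binary link from the sender to the relay and another from the relay to the receiver. Hence $\kappa\ge\log2$. These links contribute nothing to $\Lambda(T)$.

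In the first family, we add a binary symmetric channel of capacity $\eps$ from the sender to the receiver, not heard by the relay. Then $\Lambda(T)=I^*=\eps$. The relay's coins are part of its view, so they can be fixed by averaging. Theorem~\ref{th:rcc} then gives $C(T)\le\eps$.

In the second family, the sender and the receiver have additional inputs $X_a,X_b\in\{\pm1\}$. The relay has an additional output $Z\in\{\pm1\}$ with
\[
\Pr\{Z=z|x_a,x_b\}=\frac{1+z\delta(x_a+x_b)}2,\qquad0<\delta\le\tfrac14.
\]
Given $Z=z$, the inputs have joint law $(1+z\delta(x_a+x_b))/4$. The product of its marginals is $(1+z\delta x_a)(1+z\delta x_b)/4$. Bounding divergence by $\chi^2$-divergence gives
\[
0<\Lambda(T)=I(X_a;X_b|Z)\le\frac{\delta^4}{(1-\delta^2)^2}\le2\delta^4.
\]

Now draw $X_a$ and $X_b$ uniformly and hold them for $k=\lceil10/\delta^2\rceil$ uses. Then, with these two inputs set to constants, the sender passes $UX_a$ to the relay, where $U\in\{\pm1\}$ is the wire-tap input. The relay forwards this bit and $Z^k$. The procedure takes at most $2k+2$ uses, and
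\[
I(U;Y')-I(U;Z')=H(X_a|Z^k)-H(X_a|Z^k,X_b).
\]
The first term is at least $H(X_a|X_a+X_b)=\frac12\log2$. Given $X_b$, the two values of $X_a$ give probabilities of $Z=1$ that differ by $\delta$. By Hoeffding's inequality they can be distinguished with error at most $e^{-k\delta^2/2}\le e^{-5}$. By Fano's inequality, the second term is less than $0.041$. Therefore
\[
C(T)\ge\frac{0.3}{2k+2}\ge\frac{\delta^2}{70}\ge\frac{\sqrt{\Lambda(T)}}{100}.
\]
\eop

\end{document}
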